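\documentclass[11pt,fleqn]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\CCC}{\mathcal{C}}
\newcommand{\FFF}{\mathcal{F}}
\newcommand{\KKK}{\mathcal{K}}
\newcommand{\QQQ}{\mathcal{Q}}
\newcommand{\RRR}{\mathcal{R}}
\newcommand{\ZZZ}{\mathcal{Z}}
\newcommand{\Oof}{\mathcal{O}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\xc}{\mathrm{xc}}
\newcommand{\sxc}{\mathrm{sxc}}
\newcommand{\FOP}{\mathrm{FOP}}
\newcommand{\STAB}{\mathrm{STAB}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Ball}{\mathrm{Ball}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\viol}{\mathrm{viol}}
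\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{On the extension complexity of first order polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that first order queries on monadically dependent graph classes are described by linear programs of almost linear size. Precisely, if $\CCC$ is such a class and $\phi(x_1,\ldots,x_k)$ is a first order formula, then the convex hull of the characteristic vectors of the tuples satisfying $\phi$ in an $n$-vertex graph from $\CCC$ has extension complexity $\Oof(n^{1+\epsilon})$, for every $\epsilon>0$. In particular, this settles the case of nowhere dense classes, which was left open by Gajarsk\'y, Hlin\v{e}n\'y, and Tiwary~\cite{GHT}.

We also show that on every hereditary class which is not monadically dependent, some of these polytopes require size $n^{\Omega(k)}$, even from semidefinite programs. This gives a complete classification of the hereditary classes whose first order polytopes have formulations of fixed-parameter size. Unlike the corresponding classification for model checking, it needs no assumption from complexity theory.
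\end{abstract}

\section{Introduction}\label{sec:intro}

Monadic dependence is a tameness condition that originates in the work of Baldwin and Shelah~\cite{BS} in model theory. A first order formula $\eta(x,y)$, which may refer to finitely many vertex colors, turns a colored graph $G$ into a graph $\eta(G)$ on the same vertex set, where distinct $u,v$ are adjacent if $\eta(u,v)$ or $\eta(v,u)$ holds in $G$. A class of graphs $\CCC$ is \emph{monadically dependent} if there is no $\eta$ such that every graph is an induced subgraph of $\eta(G)$ for some coloring $G$ of a member of $\CCC$. Examples include all nowhere dense classes~\cite{AA}, such as planar graphs or graphs of bounded degree, and also dense classes, such as those of bounded clique-width or twin-width.

The notion can be described in several purely combinatorial ways: by forbidden induced subgraphs~\cite{DMT24}, by flip-separability~\cite{sep}, and, for hereditary classes, by almost bounded merge-width~\cite{DMPT}. It also marks the limit of algorithmic tractability. Generalizing the theorem of Grohe, Kreutzer, and Siebertz~\cite{GKS} on nowhere dense classes, Dreier, M\"ahlmann, and Toru\'nczyk~\cite{DMT26} recently proved that first order model checking is fixed-parameter tractable on every monadically dependent class. On every other hereditary class the problem is $\mathrm{AW}[*]$-hard~\cite{DMT24}. Thus monadic dependence is the exact dividing line, provided that $\mathrm{FPT}\neq\mathrm{AW}[*]$.

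\paragraph{Summary of contribution.}
We locate the dividing line for a different model of computation, in which lower bounds can be proved outright: linear and semidefinite programming. We show that the polytopes defined by first order formulas have linear formulations of almost linear size on all monadically dependent classes, and that on the remaining hereditary classes not even semidefinite formulations of fixed-parameter size exist. The upper bound rests on a combinatorial theorem which splits all small subsets of a graph at once, using few local separations.

Before stating the results, we review the polyhedral notions involved and what was known about them.

\paragraph{Extended formulations.}
An \emph{extended formulation} of size $N$ of a polytope $P$ is a representation $P=\pi(\R_{\ge0}^N\cap L)$, where $L$ is an affine subspace of $\R^N$ and $\pi$ is a linear map. The least such $N$ is the \emph{extension complexity} $\xc(P)$. Up to an additive constant, this is the least number of facets of a polytope that projects onto $P$. Replacing $\R_{\ge 0}^N$ by the cone of positive semidefinite $N\times N$ matrices defines the \emph{semidefinite extension complexity} $\sxc(P)$. Considering diagonal matrices shows that $\sxc(P)\le\xc(P)$.

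The study of these quantities was begun by Yannakakis~\cite{Yan}. Superpolynomial lower bounds for explicit polytopes were obtained by Fiorini et al.~\cite{FMPTW} in the linear case, and by Lee, Raghavendra, and Steurer~\cite{LRS} in the semidefinite case. Efficient algorithms do not in general give small formulations: by a theorem of Rothvo\ss~\cite{Rot}, the matching polytope has exponential extension complexity.

\paragraph{First order polytopes.}
Let $G$ be a graph, possibly with colored vertices. The \emph{characteristic vector} of a tuple $\bar a\in V(G)^k$ is the vector $\chi(\bar a)\in\{0,1\}^{[k]\times V(G)}$ whose entry $(i,v)$ is $1$ exactly when $a_i=v$. For a formula $\phi(x_1,\ldots,x_k)$ and a set $X\subseteq V(G)$, put
\[
\phi(G/X)=\{\bar a\in X^k\colon G\models\phi(\bar a)\}
\qquad\text{and}\qquad
\FOP_\phi(G/X)=\conv\{\chi(\bar a)\colon \bar a\in\phi(G/X)\}.
\]
Only the free variables are restricted to $X$; quantifiers range over all of $G$. For $X=V(G)$ we write $\FOP_\phi(G)$. The map $y\mapsto(\sum_i y_{i,v})_{v\in V(G)}$ projects these polytopes onto familiar ones, such as the convex hull of the independent sets, or of the dominating sets, of size $k$.

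Trivially, $\xc(\FOP_\phi(G))\le n^k$ for an $n$-vertex graph $G$. We say that a class has formulations of \emph{fixed-parameter size} if $n^k$ can be replaced by $f(\phi)\cdot n^c$, with $c$ independent of $\phi$. Answering a question of Buchanan~\cite{Buc}, Gajarsk\'y, Hlin\v{e}n\'y, and Tiwary~\cite{GHT} showed that the class of all graphs has no such linear formulations, already for independent sets. They also introduced first order polytopes and proved the following upper bounds.

\begin{theorem}[\cite{GHT}]\label{thm:ght}
Let $\CCC$ be a class of graphs, let $\phi$ be a first order formula, and let $G$ range over $n$-vertex graphs from $\CCC$.
\begin{enumerate}[(1)]
\item If $\CCC$ has bounded expansion, then $\xc(\FOP_\phi(G))=\Oof(n)$.
\item If $\CCC$ is nowhere dense and $\phi$ is existential, then $\xc(\FOP_\phi(G))=\Oof(n^{1+\epsilon})$ for every $\epsilon>0$.
\end{enumerate}
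\end{theorem}

The case of arbitrary formulas on nowhere dense classes, which includes dominating sets, was left open. For dense graphs, Kolman, Kouteck\'y, and Tiwary~\cite{KKT} obtained linear-size formulations on classes of bounded clique-width, even for monadic second order logic. We are not aware of any bound of fixed-parameter size for classes of bounded twin-width or for monadically stable classes.

\paragraph{The main result.}
We remove the restriction on the formula in the second part of Theorem~\ref{thm:ght}, and at the same time the assumption of sparsity.

\begin{restatable}{theorem}{upperbound}\label{thm:upper}
Let $\CCC$ be a monadically dependent class of graphs, let $\phi(x_1,\ldots,x_k)$ be a first order formula over colored graphs, and let $\epsilon>0$. There is a constant $c$ such that for every coloring $G$ of a graph from $\CCC$ and every $X\subseteq V(G)$,
\[\xc(\FOP_\phi(G/X))\le c\cdot|X|^{1+\epsilon}.\]
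\end{restatable}

The exponent cannot be smaller than $1$, because for the formula $x=x$ the polytope is a simplex with $|X|$ vertices. The assumption on $\CCC$ cannot be weakened either. The next theorem shows this; it is obtained by combining known lower bounds for semidefinite programs with known obstructions to monadic dependence.

\begin{restatable}{theorem}{lowerbound}\label{thm:lower}
Let $\CCC$ be a class of graphs which is not monadically dependent. There is $\alpha>0$ such that the following holds for every sufficiently large $k$.
\begin{enumerate}[(1)]
\item For some formula $\phi(x_1,\ldots,x_k)$ over colored graphs, there are colorings $G$ of graphs from $\CCC$ and arbitrarily large sets $X\subseteq V(G)$ with $\sxc(\FOP_\phi(G/X))\ge|X|^{\alpha k}$.
\item If $\CCC$ is hereditary, then for some formula $\phi(x_1,\ldots,x_k)$ without colors, there are arbitrarily large $G\in\CCC$ with $\sxc(\FOP_\phi(G))\ge|V(G)|^{\alpha k}$.
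\item If $\CCC$ is closed under subgraphs, then the formula in \textup{(2)} may be taken to say that $x_1,\ldots,x_k$ are pairwise at distance more than $r$, where $r$ depends only on $\CCC$.
\end{enumerate}
\end{restatable}

Together, the two theorems give the announced classification.

\begin{corollary}\label{cor:dichotomy}
For a hereditary class $\CCC$, with $G$ ranging over its $n$-vertex members, the following conditions are equivalent:
\begin{enumerate}[(1)]
\item $\CCC$ is monadically dependent;
\item $\xc(\FOP_\phi(G))=\Oof_{\phi,\epsilon}(n^{1+\epsilon})$ for every formula $\phi$ and every $\epsilon>0$;
\item there is $c$ such that $\sxc(\FOP_\phi(G))=\Oof_\phi(n^c)$ for every formula $\phi$.
\end{enumerate}
\end{corollary}

We do not know whether the factor $n^\epsilon$ can be avoided on classes of bounded merge-width, as it can on classes of bounded expansion.

\paragraph{Splitting small sets.}
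In dense graphs, the role of vertex deletion is played by flips. A \emph{$p$-flip} of $G$ is obtained by partitioning $V(G)$ into at most $p$ parts and complementing the adjacency between some pairs of parts, where a part may be paired with itself. Two sets $A,B\subseteq V(G)$ are \emph{$(\rho,p)$-separated} if $\dist_H(A,B)>\rho$ for some $p$-flip $H$ of $G$. The pair $(A,B)$ \emph{splits} a set $T$ if $T\subseteq A\cup B$ and $T$ meets both $A$ and $B$. Our main combinatorial tool is the following.

\begin{restatable}{theorem}{splitting}\label{thm:split}
Let $\CCC$ be monadically dependent, let $k\ge2$ and $\rho\ge1$ be integers, and let $0<\epsilon\le1$. There are $p,m_0\in\N$ such that for every $G\in\CCC$ and every $X\subseteq V(G)$ of size $m\ge m_0$, there are a family $\KKK$ of nonempty subsets of $X$ and a family $\QQQ$ of pairs of subsets of $X$ with the following properties:
\begin{enumerate}[(a)]
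\item $\sum_{K\in\KKK}|K|^{1+\epsilon}\le\frac12m^{1+\epsilon}$;
\item $|\QQQ|\le m^{\epsilon/2}$, and every pair in $\QQQ$ is $(\rho,p)$-separated in $G$;
\item every nonempty $T\subseteq X$ with $|T|\le k$ is contained in a member of $\KKK$ or is split by a pair from $\QQQ$.
\end{enumerate}
\end{restatable}

The proof uses two known properties of monadically dependent classes: flip-separability, due to Bonnet et al.~\cite{sep}, and almost linear neighborhood complexity, due to Dreier et al.~\cite{DMMPT}. We first show that flip-separability holds with polynomial bounds. The degree of the polynomial depends on the radius, but it does no harm when the polynomial is evaluated at a small power of $m$. Pilipczuk, Siebertz, and Toru\'nczyk~\cite{PST} use polynomial bounds for uniform quasi-wideness in the same manner when counting types in nowhere dense classes.

A related separation result is the Damping Theorem of~\cite{DMPT}, which underlies the model checking algorithm of~\cite{DMT26}. It provides a single flip whose number of parts is unbounded. Theorem~\ref{thm:split} provides many flips, each with boundedly many parts, and this lets us work with a constant number of types throughout. The proof of Theorem~\ref{thm:upper} uses neither~\cite{DMPT} nor~\cite{DMT26}.

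\paragraph{Locality.}
When $A$ and $B$ are separated, the truth of $\phi(\bar a,\bar b)$, for $\bar a$ from $A$ and $\bar b$ from $B$, depends only on a bounded amount of information about $\bar a$ and about $\bar b$. This is proved in~\cite{PST} for vertex separators, and we need the version for flips (Lemma~\ref{lem:locality}). It shows that the satisfying tuples split by $(A,B)$ form a union of boundedly many Cartesian products of definable relations of smaller arity. Unions and products are both cheap for extended formulations. Hence Theorem~\ref{thm:upper} follows from Theorem~\ref{thm:split} by a double induction: the pairs in $\QQQ$ decrease the arity, and the sets in $\KKK$ decrease $|X|$.

\paragraph{Efficient construction.}
With the algorithm of~\cite{DMT26} as a subroutine, the formulations can also be written down in fixed-parameter time.

\begin{restatable}{theorem}{construction}\label{thm:algo}
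There is an absolute constant $c_0$ with the following property. For all $\CCC$, $\phi$, and $\epsilon$ as in Theorem~\ref{thm:upper}, there is a randomized algorithm which, given a coloring $G$ of an $n$-vertex graph from $\CCC$, outputs an extended formulation of $\FOP_\phi(G)$ of size $\Oof_{\CCC,\phi,\epsilon}(n^{1+\epsilon})$. The output is always correct, and the expected running time is $\Oof_{\CCC,\phi,\epsilon}(n^{c_0})$.
\end{restatable}

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and collects basic facts. The polynomial bounds for flip-separability are proved in Section~\ref{sec:sep}, and Theorem~\ref{thm:split} in Section~\ref{sec:split}. Section~\ref{sec:locality} contains the locality lemma. Theorems~\ref{thm:upper} and~\ref{thm:lower} are proved in Section~\ref{sec:xc}, and Theorem~\ref{thm:algo} in Section~\ref{sec:algo}.

\section{Preliminaries}\label{sec:prelim}

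We write $[k]=\{1,\ldots,k\}$. Graphs are finite and simple, and a class is \emph{hereditary} if it is closed under induced subgraphs. We denote by $\Ball^r_H(v)$ the set of vertices at distance at most $r$ from $v$ in $H$. Metrics may take the value $\infty$, and the distance to the empty set is $\infty$. For a finite set of colors $\Lambda$, a \emph{$\Lambda$-coloring} of a graph assigns a subset of $\Lambda$ to each vertex. Formulas are first order and may use equality, adjacency, and a unary predicate for each color.

\paragraph{Traces.}
The \emph{traces} of a set family $\FFF$ on a set $A$ are the sets $F\cap A$ for $F\in\FFF$. The following theorem extends the result of Eickmeyer et al.~\cite{Eick} for nowhere dense classes.

\begin{theorem}[{\cite[Theorem 2]{DMMPT}}]\label{thm:nc}
If $\CCC$ is monadically dependent and $\delta>0$, then there is $c$ such that for every $G\in\CCC$ and every nonempty $A\subseteq V(G)$, the neighborhoods of vertices of $G$ have at most $c|A|^{1+\delta}$ traces on $A$.
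\end{theorem}

\begin{corollary}\label{cor:nc}
Let $\CCC$ be monadically dependent, let $\eta(x,y)$ be a formula over colored graphs, and let $\delta>0$. There is $c$ such that the following holds. If $G$ is a coloring of a graph from $\CCC$ in which $\eta$ defines a reflexive and symmetric relation, then the sets $\{u\colon G\models\eta(u,v)\}$, for $v\in V(G)$, have at most $c|A|^{1+\delta}$ traces on every nonempty $A\subseteq V(G)$.
\end{corollary}
\begin{proof}
The graphs $\eta(G)$ form a monadically dependent class, since a formula encoding all graphs in their colorings could be composed with $\eta$ to encode all graphs in colorings of $\CCC$. The sets in question are the closed neighborhoods in $\eta(G)$. For $v\notin A$, the closed and the open neighborhood of $v$ have the same trace on $A$, so the bound of Theorem~\ref{thm:nc} increases by at most $|A|$.
\end{proof}

\paragraph{Unions and products.}
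For a relation $R\subseteq V^k$, let $P(R)=\conv\{\chi(\bar a)\colon\bar a\in R\}$ and $\xc(R)=\xc(P(R))$, with the convention $\xc(\emptyset)=0$. Permuting the $k$ positions does not change $\xc(R)$. The third item below is due to Balas~\cite{Bal}.

\begin{lemma}\label{lem:balas}
The following inequalities hold:
\begin{enumerate}[(1)]
\item $\xc(R)\le|R|$;
\item $\xc(R\times R')\le\xc(R)+\xc(R')$;
\item $\xc(R_1\cup\ldots\cup R_t)\le\sum_{i=1}^t(\xc(R_i)+1)$, for relations $R_1,\ldots,R_t$ of equal arity.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), use one variable for each coefficient of a convex combination. For (2), note that $P(R\times R')=P(R)\times P(R')$. For (3), discard the empty relations and write $P(R_i)=\{\pi_i(y)\colon y\ge0,\ M_iy=b_i\}$. The polytope of the union consists of the points $\sum_i\pi_i(y_i)$ with $y_i\ge0$, $\lambda_i\ge0$, $M_iy_i=\lambda_ib_i$, and $\sum_i\lambda_i=1$. Here $\lambda_i=0$ forces $\pi_i(y_i)=0$, because $P(R_i)$ is nonempty and bounded.
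\end{proof}

\section{Polynomial bounds for flip-separability}\label{sec:sep}

Throughout this section and the next, $\CCC$ is a fixed monadically dependent class. We show that all balls of a given radius can be made $\ell$ times smaller than a given set, using a number of bounded flips that is polynomial in $\ell$.

\subsection{Definable flips}

A set $U\subseteq V(G)$ defines a partition of $V(G)$: the vertices of $U$ form singleton parts, and the other vertices are grouped by their neighborhoods in $U$. A flip with respect to this partition is called \emph{$U$-definable}. It is a $p$-flip for $p=|U|+2^{|U|}$. We use the following two results.

\begin{theorem}[\cite{sep}]\label{thm:flipsep}
For all $r\in\N$ and $\theta>0$ there is $p$ such that for every $G\in\CCC$ and every probability measure $\mu$ on $V(G)$, some $p$-flip $H$ of $G$ satisfies $\mu(\Ball^r_H(v))\le\theta$ for all vertices $v$ with $\mu(\{v\})\le\theta$.
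\end{theorem}

\begin{lemma}[\cite{BDG,Tor}, as stated in~\cite{sep}]\label{lem:convert}
If the neighborhoods in $G$ have VC-dimension at most $d$ and $H$ is a $p$-flip of $G$, then there are a set $U$ of size $\Oof(dp^2)$ and a $U$-definable flip $H'$ of $G$ such that $\Ball^r_{H'}(v)\subseteq\Ball^{5r}_H(v)$ for all $v$ and $r$.
\end{lemma}

By Theorem~\ref{thm:nc}, the VC-dimension is bounded on $\CCC$. Applying Theorem~\ref{thm:flipsep} with radius $5r$, and then Lemma~\ref{lem:convert}, gives the form that we need.

\begin{corollary}\label{cor:sep}
For every $r\in\N$ there is an integer $s\ge1$ with the following property. If $G\in\CCC$ and $\mu$ is a probability measure on $V(G)$ in which every vertex has measure at most $1/8$, then there are a set $U$ of size at most $s$ and a $U$-definable flip $H$ of $G$ such that $\mu(\Ball_H^r(v))\le1/8$ for all $v$.
\end{corollary}

Given $s$ and a set $S\subseteq V(G)$, let $\FFF(S)$ be the set of all $U$-definable flips of $G$, where $U$ ranges over the subsets of $S$ of size at most $s$. Note that $G\in\FFF(S)$ and that
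\begin{equation}\label{eq:numflips}
|\FFF(S)|=\Oof_s\big((|S|+1)^s\big).
\end{equation}
Define
\[
d_S(u,v)=\max_{H\in\FFF(S)}\dist_H(u,v)\qquad\text{and}\qquad\Ball^r_S(v)=\{u\colon d_S(u,v)\le r\}.
\]
As a maximum of metrics, $d_S$ is a metric, and it can only grow when $S$ is enlarged. Metrics of this kind were introduced in~\cite{flipper}, and the variant with parameter sets of bounded size appears in~\cite{sep}. Its advantage is that it is definable by a formula independent of $S$.

\begin{lemma}\label{lem:definable}
For all $r$ and $s$ there is a formula $\eta(x,y)$ with one color such that for every graph $G$ and every $S\subseteq V(G)$, if $S$ is marked with this color, then $\eta(u,v)$ holds if and only if $d_S(u,v)\le r$.
\end{lemma}
\begin{proof}
For $0\le j\le s$ and distinct vertices $u_1,\ldots,u_j$, the edge relations of the $\{u_1,\ldots,u_j\}$-definable flips are exactly the relations defined by the formulas $\theta(x,y;u_1,\ldots,u_j)$, where $\theta$ ranges over a finite list of quantifier-free formulas that depends only on $j$. Take the conjunction, over all $j$ and $\theta$, of the following statements: for all distinct $u_1,\ldots,u_j\in S$, the vertices $x$ and $y$ are joined by a path of length at most $r$ in the graph defined by $\theta(\cdot,\cdot;u_1,\ldots,u_j)$.
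\end{proof}

\subsection{Shrinking all balls}

We will use Haussler's packing lemma in the following form.

\begin{lemma}[\cite{Hau}; see {\cite[Chapter 5]{Mat99}}]\label{lem:packing}
For every $c$ there is $c'$ such that the following holds. Let $\RRR$ be a family of subsets of an $m$-element set, with at most $c|A|^2$ traces on every nonempty set $A$. If $1\le\lambda\le m$ and any two distinct members of $\RRR$ have symmetric difference of size more than $\lambda$, then $|\RRR|\le c'(m/\lambda)^2$.
\end{lemma}

\begin{lemma}\label{lem:polysep}
Let $r\in\N$ and let $s$ be given by Corollary~\ref{cor:sep}. There is $c$ such that for every $G\in\CCC$, every $X\subseteq V(G)$ of size $m$, and every real $\ell$ with $1\le\ell\le m/32$, there is a set $S\subseteq V(G)$ with $|S|\le c\ell^2$ and
\[|\Ball^r_S(v)\cap X|\le m/\ell\qquad\text{for all }v\in V(G).\]
\end{lemma}
\begin{proof}
Put $t=\lceil\log_2\ell\rceil$ and $b_i=m/2^i$. We construct sets $\emptyset=S_0\subseteq S_1\subseteq\ldots\subseteq S_t$ such that $|\Ball^r_{S_i}(v)\cap X|\le b_i$ for all $v$. This is trivial for $i=0$.

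Suppose that $S_i$ has been constructed, where $i<t$. Then $b_i>m/\ell\ge32$. Call a set of the form $\Ball^r_{S_i}(v)\cap X$ \emph{heavy} if it has more than $b_i/2$ elements. Let $\RRR_i$ be an inclusion-maximal family of heavy sets whose pairwise symmetric differences have size more than $b_i/4$. By Lemma~\ref{lem:definable} and Corollary~\ref{cor:nc}, the family $\RRR_i$ has $\Oof(|A|^2)$ traces on each nonempty $A$, with a constant that does not depend on $S_i$. Hence $|\RRR_i|=\Oof(4^i)$ by Lemma~\ref{lem:packing}.

Each $Y\in\RRR_i$ has more than $16$ elements. Applying Corollary~\ref{cor:sep} to the uniform measure on $Y$, we obtain a set $U_Y$ of size at most $s$ and a $U_Y$-definable flip $H_Y$ such that
\begin{equation}\label{eq:quarter}
|\Ball^r_{H_Y}(v)\cap Y|\le|Y|/4\qquad\text{for all }v\in V(G).
\end{equation}
Let $S_{i+1}$ be the union of $S_i$ and all the sets $U_Y$.

To verify the invariant, fix $v$ and put $B=\Ball^r_{S_i}(v)\cap X$ and $B'=\Ball^r_{S_{i+1}}(v)\cap X$. Then $B'\subseteq B$, so we may assume that $B$ is heavy. By maximality, some $Y\in\RRR_i$ satisfies $|B\setminus Y|\le b_i/4$. Since $H_Y\in\FFF(S_{i+1})$, we have $B'\subseteq\Ball^r_{H_Y}(v)$. As $|Y|\le b_i$, it follows from~\eqref{eq:quarter} that
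\[|B'|\le|B\setminus Y|+|\Ball^r_{H_Y}(v)\cap Y|\le b_i/4+b_i/4=b_{i+1}.\]

Finally, take $S=S_t$. Then $b_t\le m/\ell$ and $|S|\le s\sum_{i<t}|\RRR_i|=\Oof(4^t)=\Oof(\ell^2)$.
\end{proof}

\section{Splitting small sets}\label{sec:split}

In this section we prove Theorem~\ref{thm:split}. A set $T$ either has small diameter in the metric $d_S$, or it has large diameter in one of the few flips from $\FFF(S)$. Sets of the first kind will be contained in members of $\KKK$, and sets of the second kind will be split. Both cases are handled with neighborhood covers.

\subsection{Neighborhood covers}

Let $X$ be a finite metric space. An \emph{$r$-cover} of $X$ is a family of nonempty subsets of $X$ such that every ball of radius $r$ is contained in a member of the family, and every member is contained in a ball of radius $2r$. The \emph{overlap} of the cover is the largest number of members sharing a point. The next lemma is due to Dreier et al.~\cite{DEMMPT}; we include the proof, since we need it for metric spaces. It relies on the following theorem.

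\begin{theorem}[\cite{Wel,CW}]\label{thm:welzl}
Let $d>1$, and let $\FFF$ be a family of subsets of a set $X$ of size $m\ge2$ such that, for all $a\ge1$, any $a$ members of $\FFF$ divide $X$ into at most $ca^d$ nonempty cells. Then $X$ can be linearly ordered so that every member of $\FFF$ is a union of $\Oof_{c,d}(m^{1-1/d}\log m)$ intervals.
\end{theorem}

\begin{lemma}[\cite{DEMMPT}]\label{lem:cover}
Let $\delta>0$ and let $X$ be a metric space with $m\ge2$ points, in which the balls of radius $r$ have at most $c|A|^{1+\delta/2}$ traces on every nonempty $A\subseteq X$. Then $X$ has an $r$-cover of overlap $\Oof_{c,\delta}(m^\delta)$.
\end{lemma}
\begin{proof}
Write $B(v)$ for the ball of radius $r$ around $v$. By symmetry, the cells into which the balls $B(v)$, $v\in A$, divide $X$ correspond to the traces of balls on $A$. So Theorem~\ref{thm:welzl} applies with $d=1+\delta/2$. It gives an order in which every $B(v)$ is a union of at most $w=\Oof(m^\delta)$ intervals.

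Cut the order greedily into consecutive intervals $I_1,I_2,\ldots$, where $I_j$ is the longest initial segment of the remaining points that is contained in a ball of radius $r$. Put $K_j=\bigcup_{u\in I_j}B(u)$. The sets $K_j$ clearly form an $r$-cover. A point $v$ belongs to $K_j$ exactly when $B(v)$ meets $I_j$. An interval contained in $B(v)$ meets at most two of the $I_j$. Indeed, otherwise it would contain some $I_j$ together with the next point, contradicting the choice of $I_j$. Thus the overlap is at most $2w$.
\end{proof}

\begin{corollary}\label{cor:cover}
Fix $r,s,p\in\N$ and $\delta>0$. Let $G\in\CCC$, and let $X\subseteq V(G)$ have size $m\ge2$. Equip $X$ either with the metric $d_S$, for any $S\subseteq V(G)$, or with the metric $\dist_H$, for any $p$-flip $H$ of $G$. Then $X$ has an $r$-cover of overlap $\Oof_{\CCC,r,s,p,\delta}(m^\delta)$.
\end{corollary}
\begin{proof}
The relation of being at distance at most $r$ is defined, in a coloring of $G$, by one of finitely many formulas. For $d_S$ this is Lemma~\ref{lem:definable}. For $\dist_H$, mark the parts of the flip with $p$ colors; the formula then depends only on which pairs of colors are complemented. Now apply Corollary~\ref{cor:nc} and Lemma~\ref{lem:cover}.
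\end{proof}

\subsection{Proof of Theorem~\ref{thm:split}}

Let us restate the theorem.

\splitting*

\begin{proof}
Put $r=k\rho$. Let $s$ be given by Corollary~\ref{cor:sep} for the radius $8r$, and put
\[p=s+2^s\qquad\text{and}\qquad\gamma=\frac{\epsilon}{16s}.\]
The constants hidden in the $\Oof(\cdot)$ notation depend only on $\CCC$, $k$, $\rho$, and $\epsilon$, and we assume that $m$ is large in terms of them. Lemma~\ref{lem:polysep}, applied with radius $8r$ and $\ell=m^\gamma$, gives a set $S$ of size $\Oof(m^{2\gamma})$ such that
\begin{equation}\label{eq:smallballs}
|\Ball^{8r}_S(v)\cap X|\le m^{1-\gamma}\qquad\text{for all }v\in V(G).
\end{equation}
Every member of $\FFF(S)$ is a $p$-flip of $G$, and by~\eqref{eq:numflips} we have $|\FFF(S)|=\Oof(m^{\epsilon/8})$.

\medskip
We first define $\KKK$. By Corollary~\ref{cor:cover}, the space $(X,d_S)$ has a $4r$-cover $\KKK$ of overlap $\Oof(m^{\gamma\epsilon/2})$. By~\eqref{eq:smallballs}, its members have size at most $m^{1-\gamma}$. Therefore
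\[
\sum_{K\in\KKK}|K|^{1+\epsilon}\le m^{(1-\gamma)\epsilon}\sum_{K\in\KKK}|K|=\Oof(m^{1+\epsilon-\gamma\epsilon/2}),
\]
which gives (a) for large $m$.

\medskip
To define $\QQQ$, we measure distances to random sets, as in Matou\v{s}ek's embedding of finite metrics into $\ell_\infty$~\cite{Mat96}.

\begin{claim}\label{cl:random}
For every $H\in\FFF(S)$ there is a family $\ZZZ_H$ of $\Oof(m^{\epsilon/8}\log m)$ subsets of $X$ with the following property. For all $u,v\in X$ with $\dist_H(u,v)>4r$, some $Z\in\ZZZ_H$ contains $\Ball^r_H(u)\cap X$ and does not contain $v$.
\end{claim}
\begin{proof}[Proof of the claim]
Take an $r$-cover of $(X,\dist_H)$ of overlap $w=\Oof(m^{\epsilon/8})$, given by Corollary~\ref{cor:cover}. Select each of its members independently with probability $1/(2w)$, and let $Z$ be the union of the selected members.

Fix $u,v$ as in the claim, and a member $K$ of the cover that contains $\Ball^r_H(u)\cap X$. Since $K$ has diameter at most $4r$, it does not contain $v$. With probability at least $1/2$, none of the at most $w$ members containing $v$ is selected. Independently of this, $K$ is selected with probability $1/(2w)$. So $Z$ is suitable for $(u,v)$ with probability at least $1/(4w)$.

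Let $\ZZZ_H$ consist of $\lceil12w\ln m\rceil$ independent samples of $Z$. It fails for a given pair with probability at most $m^{-3}$, and hence it fails for some pair with probability at most $1/m$.
\end{proof}

For $H\in\FFF(S)$ and $Z\in\ZZZ_H$, consider the function $h(x)=\dist_H(x,X\setminus Z)$. For each $j\in\{0,\ldots,k-1\}$, add to $\QQQ$ the pair $(A_j,B_j)$, where
\[A_j=\{x\in X\colon h(x)\le j\rho\}\qquad\text{and}\qquad B_j=\{x\in X\colon h(x)>(j+1)\rho\}.\]
By the triangle inequality, $\dist_H(A_j,B_j)>\rho$. The total number of pairs is $\Oof(m^{\epsilon/4}\log m)$, so (b) holds for large $m$.

\medskip
It remains to verify (c). Let $T\subseteq X$ be nonempty, with $|T|\le k$. If $d_S(u,v)\le4r$ for all $u,v\in T$, then $T$ lies in a ball of radius $4r$ of $(X,d_S)$, and hence in a member of $\KKK$.

Otherwise there are $u,v\in T$ and $H\in\FFF(S)$ with $\dist_H(u,v)>4r$. Take $Z\in\ZZZ_H$ as in Claim~\ref{cl:random}, and the corresponding function $h$. Then $h(v)=0$ and $h(u)>r=k\rho$. The set $T$ has at most $k-2$ further elements. So there is $j\in\{0,\ldots,k-1\}$ such that $h$ takes no value from the interval $(j\rho,(j+1)\rho]$ on $T$. For this $j$ we have $T\subseteq A_j\cup B_j$, with $v\in A_j$ and $u\in B_j$. Thus $(A_j,B_j)$ splits $T$.
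\end{proof}

\section{Types and locality}\label{sec:locality}

For a colored graph $G$ and a tuple $\bar a$ of its vertices, the \emph{type} $\tp^q_G(\bar a)$ is the set of formulas of quantifier rank at most $q$ satisfied by $\bar a$ in $G$. When $q$, the set of colors, and the length of the tuple are fixed, there are finitely many types, and each of them is defined by a single formula.

We need two classical facts. The first is Gaifman's theorem~\cite{Gai}: every formula $\phi(\bar x)$ of quantifier rank at most $q$ is equivalent to a Boolean combination of sentences and of formulas whose quantifiers are relativized to the vertices at distance at most $t$ from $\bar x$, where $t=(7^q-1)/2$. The second is the Feferman--Vaught theorem for disjoint unions: if $\bar a$ is a tuple in $G_1$ and $\bar b$ is a tuple in $G_2$, then $\tp^q_{G_1\uplus G_2}(\bar a\bar b)$ is determined by $\tp^q_{G_1}(\bar a)$ and $\tp^q_{G_2}(\bar b)$.

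The following lemma is the analogue for flips of the lemma on local separators from~\cite[Section~5]{PST}, and the proof follows the one given there; see also~\cite{BDG}. It is essential that the radius does not depend on $p$, because in Theorem~\ref{thm:split} the number $p$ is chosen after $\rho$.

\begin{lemma}\label{lem:locality}
Let $\phi(\bar y,\bar z)$ be a formula of quantifier rank at most $q$ over $\Lambda$-colored graphs, where $\bar y$ and $\bar z$ are nonempty, and let $p\in\N$. There is $q'$ such that the following holds. If $A$ and $B$ are $(7^q,p)$-separated in a $\Lambda$-colored graph $G$, then $G$ has an expansion $G'$ by $p$ new colors such that, for $\bar a\in A^{|\bar y|}$ and $\bar b\in B^{|\bar z|}$, the truth value of $\phi(\bar a,\bar b)$ in $G$ is determined by the pair of types $\tp^{q'}_{G'}(\bar a)$ and $\tp^{q'}_{G'}(\bar b)$.
\end{lemma}
\begin{proof}
Let $H$ be a $p$-flip of $G$ with $\dist_H(A,B)>7^q$. Obtain $G'$ by marking the parts of the flip with new colors, and let $H'$ be $H$ with the same colors as $G'$. The edge relation of each of $G'$ and $H'$ is definable in the other without quantifiers. Hence there is a formula $\psi$ of quantifier rank at most $q$ such that $\phi(\bar a,\bar b)$ holds in $G$ if and only if $\psi(\bar a,\bar b)$ holds in $H'$. The formula $\psi$ depends only on $\phi$ and on which pairs of colors are complemented, so it comes from a finite list determined by $\phi$ and $p$.

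Apply Gaifman's theorem to every formula on this list, with $t=(7^q-1)/2$. Let $q_1$ bound the quantifier ranks of the resulting formulas, and put $q'=q_1+t$. The sentences have fixed truth values in $H'$. Therefore the truth value of $\psi(\bar a,\bar b)$ is determined by the type of rank $q_1$ of $\bar a\bar b$ in the subgraph of $H'$ induced by the vertices at distance at most $t$ from $\bar a\bar b$.

As $\dist_H(A,B)>2t+1$, this subgraph is the disjoint union of the corresponding subgraphs around $\bar a$ and around $\bar b$. By the Feferman--Vaught theorem, it suffices to know the types of rank $q_1$ of $\bar a$ and of $\bar b$ in these two subgraphs. Being at distance at most $t$ is expressible with quantifier rank $t$. So, by relativization, these types are determined by $\tp^{q'}_{H'}(\bar a)$ and $\tp^{q'}_{H'}(\bar b)$. The latter are in turn determined by $\tp^{q'}_{G'}(\bar a)$ and $\tp^{q'}_{G'}(\bar b)$, by the quantifier-free translation.
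\end{proof}

\section{Bounds on extension complexity}\label{sec:xc}

We are now ready to prove the two main theorems.

\subsection{Upper bounds for monadically dependent classes}\label{sec:upper}

\upperbound*

\begin{proof}
We may assume that $\epsilon\le1$. We use induction on $k$, proving the statement simultaneously for all finite sets of colors, all formulas, and all $\epsilon$. For $k=1$ we have $|\phi(G/X)|\le|X|$, so Lemma~\ref{lem:balas}(1) suffices.

Let $k\ge2$, let $\Lambda$ be the set of colors, and let $q$ be the quantifier rank of $\phi$. We choose the constants in the following order.
\begin{itemize}
\item Let $p$ and $m_0$ be given by Theorem~\ref{thm:split} for $k$, $\rho=7^q$, and $\epsilon$.
\item Let $q'$ be the largest of the numbers given by Lemma~\ref{lem:locality} for $\phi$ and $p$, over all partitions of the free variables of $\phi$ into two nonempty parts.
\item Let $\Theta$ be a finite set of formulas containing a definition of each type of rank $q'$ of tuples of length $1,\ldots,k-1$, over the colors $\Lambda$ and $p$ new colors.
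\item Let $c_1$ be a constant for which the theorem holds for all formulas from $\Theta$, with $\epsilon/2$ in place of $\epsilon$. It exists by the induction hypothesis.
\item Put $c_2=2^k|\Theta|^2(2c_1+1)$ and $c=\max(m_0^k,\,2c_2+1)$.
\end{itemize}
Fix a $\Lambda$-coloring $G$ of a graph from $\CCC$. We prove that $\xc(\phi(G/X))\le cm^{1+\epsilon}$ by a second induction, on $m=|X|$. For $m<m_0$ this follows from $|\phi(G/X)|\le m^k$. So let $m\ge m_0$, and let $\KKK$ and $\QQQ$ be given by Theorem~\ref{thm:split}.

For $(A,B)\in\QQQ$ and a nonempty proper subset $I$ of $[k]$, let $R_{A,B,I}$ consist of those $\bar a\in\phi(G/X)$ for which $a_i\in A$ for $i\in I$ and $a_i\in B$ for $i\notin I$. Applying property~(c) to the set of entries of a tuple, we get
\begin{equation}\label{eq:union}
\phi(G/X)=\bigcup_{K\in\KKK}\phi(G/K)\ \cup\ \bigcup_{(A,B)\in\QQQ}\ \bigcup_I R_{A,B,I}.
\end{equation}

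Consider first a relation $R_{A,B,I}$. By property~(b) and Lemma~\ref{lem:locality}, there is an expansion $G'$ of $G$ by $p$ colors such that $R_{A,B,I}$ is, up to the order of positions, a union of at most $|\Theta|^2$ products
\begin{equation}\label{eq:product}
\theta(G'/A)\times\theta'(G'/B),\qquad\text{where }\theta,\theta'\in\Theta.
\end{equation}
The graph $G'$ is again a coloring of a member of $\CCC$. So by the choice of $c_1$ and Lemma~\ref{lem:balas}(2), each of these products has extension complexity at most $2c_1m^{1+\epsilon/2}$. Over all $(A,B)$ and $I$, there are at most $2^k|\Theta|^2m^{\epsilon/2}$ products.

Next, consider a set $K\in\KKK$. By property~(a) we have $1\le|K|<m$, so the second induction hypothesis gives $\xc(\phi(G/K))+1\le(c+1)|K|^{1+\epsilon}$.

We now apply Lemma~\ref{lem:balas}(3) to~\eqref{eq:union}, with each $R_{A,B,I}$ replaced by its products. Using property~(a) once more, we obtain
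\begin{align*}
\xc(\phi(G/X))&\le(c+1)\sum_{K\in\KKK}|K|^{1+\epsilon}+2^k|\Theta|^2m^{\epsilon/2}\big(2c_1m^{1+\epsilon/2}+1\big)\\
&\le\Big(\frac{c+1}{2}+c_2\Big)m^{1+\epsilon}\ \le\ cm^{1+\epsilon}.
\end{align*}
This completes both inductions.
\end{proof}

\subsection{Lower bounds for the remaining classes}

Let $\STAB_k(H)$ be the convex hull of the characteristic vectors of the independent sets of size exactly $k$ in $H$. We first derive a lower bound for this polytope on general graphs, and then transfer it to $\CCC$. We use throughout that $\sxc$ does not increase when passing to a face or to a linear image.

The \emph{psd rank} of a nonnegative matrix $M$ is the least $N$ such that $M_{ij}=\mathrm{tr}(A_iB_j)$ for some positive semidefinite $N\times N$ matrices $A_i$ and $B_j$. It does not increase when passing to a submatrix. We need three known results.

\begin{lemma}[\cite{FMPTW,GPT}]\label{lem:slack}
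If $\ell_i$ are affine functions that are nonnegative on a polytope $P$, and $y_j$ are points of $P$, then the matrix $(\ell_i(y_j))_{i,j}$ has psd rank at most $\sxc(P)+1$.
\end{lemma}

For $f\colon\{0,1\}^m\to\R_{\ge0}$, let $M^f_N$ be the matrix with entries $f(x_S)$. Here $x$ ranges over $\{0,1\}^N$, the set $S$ ranges over the $m$-element subsets of $[N]$, and $x_S$ is the subsequence of $x$ indexed by $S$.

\begin{theorem}[{\cite[Theorem 1.8]{LRS}}]\label{thm:lrs}
Suppose that $f\colon\{0,1\}^m\to\R_{\ge0}$ does not coincide on $\{0,1\}^m$ with a sum of squares of polynomials of degree at most $d$. Then there is $C>0$ such that $M^f_N$ has psd rank at least $C(N/\log N)^{d/2}$ for all $N\ge2m$.
\end{theorem}

For an equation $e$ over $\mathbb F_2$ in variables $z_1,\ldots,z_m$, let $\viol_e\colon\{0,1\}^m\to\{0,1\}$ be the indicator function of the assignments violating $e$.

\begin{theorem}[\cite{Gri,Sch}]\label{thm:xor}
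There are $\gamma>0$ and $\Delta\in\N$ such that for every sufficiently large $m$ there is an unsatisfiable system of $\Delta m$ linear equations over $\mathbb F_2$, each involving three of the variables $z_1,\ldots,z_m$, with the following property. Some linear functional $L$ on the real functions on $\{0,1\}^m$ satisfies $L(1)=1$, $L(\viol_e)=0$ for every equation $e$, and $L(g^2)\ge0$ for every polynomial $g$ of degree at most $\gamma m$.
\end{theorem}

We combine them by means of the standard graph of partial assignments of Feige et al.~\cite{FGLSS}.

\begin{lemma}\label{lem:stab}
There is $\beta>0$ such that for every sufficiently large $k$ there are arbitrarily large graphs $H$ with $\sxc(\STAB_k(H))\ge|V(H)|^{\beta k}$.
\end{lemma}
\begin{proof}
Put $m=\lfloor k/\Delta\rfloor$ and $d=\lfloor\gamma m\rfloor$, so that $d\ge\gamma k/(2\Delta)$ for large $k$. Take the system from Theorem~\ref{thm:xor}, and repeat some equations to obtain a list $e_1,\ldots,e_k$. The function $f=\sum_i\viol_{e_i}-1$ is nonnegative, because the system is unsatisfiable. Since $L(f)=-1$, it is not a sum of squares of polynomials of degree at most $d$.

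Let $W_i\subseteq[m]$ be the set of indices of the three variables of $e_i$. For $N\ge2m$, let $H$ be the graph whose vertices are the pairs $(i,\sigma)$ with $i\in[k]$ and $\sigma\colon W_i\to[N]$. Two vertices $(i,\sigma)$ and $(j,\sigma')$ are adjacent if $\sigma$ and $\sigma'$ differ on some element of $W_i\cap W_j$. Thus $|V(H)|=kN^3$. The vertices with the same first coordinate form a clique. It follows that the independent sets of size $k$ are exactly the sets
\[I_\tau=\{(i,\tau|_{W_i})\colon i\in[k]\}\qquad\text{for }\tau\colon[m]\to[N].\]

For $x\in\{0,1\}^N$, consider the affine function
\[\ell_x(y)=-1+\sum_{(i,\sigma)\in V(H)}\viol_{e_i}(x\circ\sigma)\cdot y_{(i,\sigma)},\]
which is well defined as $\viol_{e_i}$ depends only on the coordinates in $W_i$. Its value on the characteristic vector of $I_\tau$ is $f(x\circ\tau)$, so it is nonnegative on $\STAB_k(H)$. When $\tau$ ranges over increasing maps, these values form the matrix $M^f_N$. By Lemma~\ref{lem:slack} and Theorem~\ref{thm:lrs},
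\[\sxc(\STAB_k(H))\ge C(N/\log N)^{d/2}-1\ge(kN^3)^{d/7}\]
for all sufficiently large $N$. So we may take $\beta=\gamma/(14\Delta)$.
\end{proof}

The transfer to $\CCC$ uses the following two results.

\begin{theorem}[{\cite[Theorem 1.8]{DMT24}}]\label{thm:interpret}
Let $\CCC$ be hereditary and not monadically dependent. There are formulas $\nu(x)$ and $\eta(x,y)$ without colors, and a polynomial-time computable map assigning to every graph $H$ a graph $G_H\in\CCC$, such that $H$ is the subgraph of $\eta(G_H)$ induced by the vertices satisfying $\nu$ in $G_H$.
\end{theorem}

\begin{lemma}[\cite{NOdM}]\label{lem:subdiv}
If $\CCC$ is closed under subgraphs and is not nowhere dense, then there is $r\ge1$ such that for every graph $H$, the graph obtained from $H$ by replacing each edge with a path of length $r$ belongs to $\CCC$.
\end{lemma}

\lowerbound*

\begin{proof}
Let $k$ be large, and let $H$ range over the graphs given by Lemma~\ref{lem:stab}. Write $\pi$ for the linear map $y\mapsto(\sum_iy_{i,v})_v$. For a formula $\eta(x,y)$, let $\iota_\eta(x_1,\ldots,x_k)$ be the formula saying that $x_1,\ldots,x_k$ are pairwise distinct and pairwise nonadjacent in $\eta(G)$.

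For (1), take a formula $\eta$ witnessing that $\CCC$ is not monadically dependent. There are a coloring $G$ of a graph from $\CCC$ and a set $X$ that induces $H$ in $\eta(G)$. Then $\pi$ maps $\FOP_{\iota_\eta}(G/X)$ onto $\STAB_k(H)$, and $|X|=|V(H)|$. So the exponent $\beta k$ is attained.

For (2), take $\nu$, $\eta$, and $G_H$ from Theorem~\ref{thm:interpret}, and put $\phi=\iota_\eta\wedge\bigwedge_i\nu(x_i)$. Then $\pi$ maps $\FOP_\phi(G_H)$ onto $\STAB_k(H)$. There is a constant $b$, depending only on $\CCC$, such that $|V(H)|\le|V(G_H)|\le|V(H)|^b$ for large $H$. So the exponent $\beta k/b$ is attained.

For (3), recall that nowhere dense classes are monadically dependent~\cite{AA}, so Lemma~\ref{lem:subdiv} applies. Let $G\in\CCC$ be the subdivision of $H$ that it provides, and let $\phi$ say that $x_1,\ldots,x_k$ are pairwise at distance more than $r$. Two distinct vertices of $H$ are at distance more than $r$ in $G$ exactly when they are nonadjacent in $H$. Hence $\pi$ maps the face of $\FOP_\phi(G)$ given by $y_{i,v}=0$, for all $i$ and all $v\notin V(H)$, onto $\STAB_k(H)$. Since $|V(H)|\le|V(G)|\le|V(H)|^3$ for large $H$, the exponent $\beta k/3$ is attained.
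\end{proof}

Corollary~\ref{cor:dichotomy} follows. Condition (1) implies (2) by Theorem~\ref{thm:upper}, and (2) implies (3) because $\sxc\le\xc$. If (1) fails, then Theorem~\ref{thm:lower}(2), applied with a large $k>c/\alpha$, shows that (3) fails for every $c$.

\section{Efficient construction}\label{sec:algo}

We now check that the proof of Theorem~\ref{thm:upper} can be carried out in fixed-parameter time. We use the following theorem, which holds for binary structures and in particular for colored graphs.

\begin{theorem}[\cite{DMT26}]\label{thm:mc}
For every monadically dependent class $\CCC$ and every sentence $\psi$ over colored graphs, one can decide in time $\Oof_{\CCC,\psi}(n^4)$ whether $\psi$ holds in a given coloring of an $n$-vertex graph from $\CCC$.
\end{theorem}

We call one application of this theorem a \emph{query}. By marking vertices with fresh colors, we can evaluate a fixed formula on a given tuple with one query. We can also find a satisfying tuple, one entry at a time, with $\Oof(n)$ queries.

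\construction*

\begin{proof}
We follow the recursion of Section~\ref{sec:upper}, with all constants and formulas built into the algorithm, and assemble the formulation as in Lemma~\ref{lem:balas}. The number of recursive calls obeys a recurrence of the same form as the size of the formulation, so it is $\Oof(n^2)$. It suffices to implement one call in expected polynomial time, with an absolute constant as the exponent. The base cases take $\Oof(n)$ queries. Given a separated pair together with its flip, the pairs $(\theta,\theta')$ to be used in~\eqref{eq:product} are identified with one query each. It remains to implement Theorem~\ref{thm:split}.

The balls of $d_S$ are computed with $n^2$ queries, by Lemma~\ref{lem:definable}, and the families $\RRR_i$ in Lemma~\ref{lem:polysep} are chosen greedily. The order in Theorem~\ref{thm:welzl} is computable in polynomial time by iterative reweighting~\cite{CW}, so the same holds for the covers. The set $\FFF(S)$ has $\Oof(m^{\epsilon/8})$ members and can be listed. Each family $\ZZZ_H$ is sampled as in Claim~\ref{cl:random} and then verified; one trial succeeds with probability at least $1/2$.

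The only remaining step is to find, for a given set $Y$ of more than $16$ vertices, a set $U_Y$ and a flip $H_Y$ satisfying~\eqref{eq:quarter}. Let $r$ and $s$ be as in Lemma~\ref{lem:polysep}. Consider the family consisting of all singletons and all balls of radius $r$ in all $U$-definable flips of $G$ with $|U|\le s$. It is defined by finitely many formulas with parameters. Every formula has bounded VC-dimension on a monadically dependent class~\cite{BS}, so this family has bounded VC-dimension. Let $\mu$ be the uniform measure on $Y$, and let $\mu'$ be the empirical measure of $N$ independent samples from $\mu$. By the theorem of Vapnik and Chervonenkis~\cite{VC}, there is a constant $N$ such that, with probability at least $1/2$, the measures $\mu$ and $\mu'$ differ by at most $1/16$ on every member of the family.

Suppose that this happens. Then every vertex has $\mu'$-measure at most $1/8$. By Corollary~\ref{cor:sep}, some $U$-definable flip with $|U|\le s$ has all balls of radius $r$ of $\mu'$-measure at most $1/8$. Once the $N$ samples are marked with colors, this is a first order condition on the entries of $U$, for each of the finitely many formulas defining flips. So we can find such a set and flip with $\Oof(n)$ queries. Its balls have $\mu$-measure at most $3/16$, which gives~\eqref{eq:quarter}. We test~\eqref{eq:quarter} by breadth-first search, and we draw a new sample if no flip was found or the test fails. The expected number of trials is at most $2$.
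\end{proof}

\end{document}
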